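\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bp}{\mathfrak b^{\perp}}
\newcommand{\bq}{\mathfrak b'^{\perp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\AC}{\operatorname{AC}}
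\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nonintegral highest weights]{On the associated variety of a simple module\\ with nonintegral highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the computation of the associated cycle of an arbitrary simple highest weight module to the case of integral highest weight, by one geometric construction for all Cartan types. The associated cycle is the cone at infinity of a Borel-stable cycle of non-nilpotent elements, and the tangent cone of the same cycle gives the associated cycle of a module for a smaller root system. When the integral root system is not of Levi type, the construction passes through a field of bad characteristic.
\end{abstract}

\maketitle
\tableofcontents

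\section{Introduction}

\subsection{Highest weight modules}\label{ss:hw}
Let $\fg$ be a complex semisimple Lie algebra. Let $G\supset B\supset T$ be the simply connected Chevalley group over $\Z$ of the same type, with a Borel subgroup and a maximal torus. We write $\Delta\supset\Delta^+$, $W$, $P$ and $\rho$ for the roots, the roots of $B$, the Weyl group, the weight lattice and the half sum of $\Delta^+$. Let $L=L(\lambda)$ be the simple module of highest weight $\lambda$. Its integral root system is
\[
\Delta_\lambda=\{\alpha\in\Delta\mid \IP{\lambda+\rho}{\alpha^\vee}\in\Z\}.
\]

Suppose that $\Delta_\lambda\subseteq\Delta'\subseteq\Delta$ and that $\Delta'$ is stable under its own reflections. Let $G'$ be the split reductive group with maximal torus $T$, roots $\Delta'$ and coroots $\Delta'^\vee$. Its Borel subgroup $B'$ is given by $\Delta'\cap\Delta^+$. We denote by $L'$ the simple $\fg'$-module of highest weight $\lambda'=\lambda+\rho-\rho'$. If $\Delta'=\Delta_\lambda$, then $L'$ is integral. We call $\Delta'$ \emph{closed} if it contains every root that is a sum of two of its elements. This can fail, and $\fg'$ need not be a subalgebra of $\fg$.

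\subsection{Associated varieties}
The associated variety $\AV(L)$ lies in $\bp\subset\fg^*$, which over $\C$ may be identified with the nilradical of $\fb$. By Joseph \cite{Jo} its components are orbital varieties, all of one dimension. Counting them with multiplicity gives the associated cycle $\AC(L)$. No general description of the components is known; see \cite{BJW} for a recent account.

The character of $L$ is easily expressed through that of $L'$. The associated varieties behave less simply: $\AV(L)$ can be reducible when $\AV(L')$ is a point. For highest weight Harish-Chandra modules, Bai, Hunziker, Xie and Zierau \cite{BHXZ} pass from $\AV(L')$ to $\AV(L)$ by comparing dimensions, which suffices because the candidates form a chain. In this paper we make the passage for all simple highest weight modules. The integral case is the input to our formula, and we do not solve it here.

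\subsection{Statement of the main result}
Let $k$ be $\C$ or $\overline{\mathbb F}_p$. For $z\in\ft_k^*=P\otimes k$, viewed in $\fg_k^*$, put
\[
\Delta_z=\{\alpha\in\Delta\mid \IP{z}{\alpha^\vee}=0\text{ in }k\}.
\]
Take $\Delta'=\Delta_z$. Then $G'_k$ is the connected stabilizer of $z$ (Lemma~\ref{lem:stab}), so there is a restriction map $r\colon\bp_k\to\bq_k$.

\begin{definition}\label{def:orb}
A \emph{$z$-orbital variety} is a subvariety of $z+\bp_k$ of the form
\[
V_z(w)=\overline{B_k\cdot(z+\bp_k\cap w\bp_k)},\qquad w\in W,\quad wz=z.
\]
A \emph{$z$-orbital cycle} is an integer combination of such varieties of one dimension. For $z=0$ we say \emph{orbital}; over $\C$ this is the usual notion.
\end{definition}

A $z$-orbital cycle $X$ has two degenerations. The first is its cone at infinity
\[
C_\infty(X)=\lim_{t\to0}tX,
\]
a cycle on $\bp_k$. The second is its tangent cone at $z$. This is the inverse image under $r$ of a cycle on $\bq_k$, which we call $C_z(X)$. Both cycles are orbital (Proposition~\ref{prop:deg}).

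Complex orbital varieties are defined over $\Q$. A complex orbital cycle $Y$ therefore has a reduction $Y_k$ modulo $p$; for $k=\C$ we set $Y_k=Y$. We shall see that $Y\mapsto Y_k$ is injective, so that $Y_k$ determines $Y$.

\begin{definition}\label{def:adapted}
The pair $(k,z)$ is \emph{adapted} to $\lambda$ in either of the following cases.
\begin{enumerate}
\item[(i)] $k=\C$ and $\Delta_z\supseteq\Delta_\lambda$.
\item[(ii)] $\lambda\in P\otimes\Q$, $m$ is the least positive integer with $m\lambda\in P$, $p$ is a prime dividing $m$, $k=\overline{\mathbb F}_p$, and $z=m\lambda \bmod p$.
\end{enumerate}
\end{definition}

In case (ii) we have $z\neq0$, and hence $\Delta_\lambda\subseteq\Delta_z\subsetneq\Delta$.

\begin{thm}\label{thm:main}
Let $(k,z)$ be adapted to $\lambda$, and form $L'$ with $\Delta'=\Delta_z$.
\begin{enumerate}
\item[(a)] There is an effective $z$-orbital cycle $X$ with $C_z(X)=\AC(L')_k$.
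\item[(b)] Every $z$-orbital cycle $X$ with $C_z(X)=\AC(L')_k$ satisfies
\[
\AC(L)_k=C_\infty(X).
\]
\item[(c)] Suppose that $\Delta_z$ is closed, and regard $\bq_k$ as a sum of weight spaces of $\bp_k$. Then $V'\mapsto B_k\cdot(z+V')$ is a bijection from the orbital varieties of $G'_k$ to the $z$-orbital varieties. If $\AC(L')_k=\sum_i m_iV_i'$, then
\[
\AC(L)_k=\sum_i m_i\lim_{t\to0}B_k\cdot(tz+V_i').
\]
\item[(d)] If $\fg$ is simple and $\lambda$ is arbitrary, at most three applications of \textup{(a)} and \textup{(b)} lead to an integral module. Only bad primes are needed.
\end{enumerate}
\end{thm}

There are finitely many $z$-orbital varieties, so a cycle $X$ as in (b) can be found from $\AC(L')$ alone. Since $(\alpha,\alpha)\alpha^\vee$ is linear in $\alpha$, the hypothesis of (c) holds automatically except for $p=2$ in types $B$, $C$, $F_4$ and $p=3$ in type $G_2$. In those cases we prove (a) and (b), but not the closed formula (c).

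\begin{example}
Let $\fg=\mathfrak{sl}_4$ and $\lambda+\rho=(1+a,1,a,0)$ with $a\notin\Z$. Then $L'$ is one-dimensional. Take $z=\operatorname{diag}(1,0,1,0)$ modulo scalars. The orbit $B\cdot z$ consists of the upper triangular idempotents with this diagonal, and is given by $x_{13}=-x_{12}x_{23}$, $x_{24}=x_{23}x_{34}$. Its cone at infinity is
\[
\AC(L)=\{x_{12}=x_{34}=0\}+\{x_{23}=x_{12}x_{24}+x_{13}x_{34}=0\}.
\]
\end{example}

\subsection{Components, Bernstein degree and annihilator variety}
We say that $\Delta_\lambda$ is of \emph{Levi type} if $\Delta_\lambda=\Delta\cap\Q\Delta_\lambda$. In type $A$ this always holds. Let $\overline{\cO}(L)\subset\fg^*$ be the variety of $\Ann L$, and $\overline{\cO}(L)_k$ the set underlying its reduction. The support of a cycle $X$ is written $|X|$.

\begin{thm}\label{thm:cons}
In \textup{(a)} and \textup{(b)}, form $L'$ with $\Delta'=\Delta_\lambda$.
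\begin{enumerate}
\item[(a)] Suppose that $\Delta_\lambda\ne\Delta$ is of Levi type. For any $z\in\ft_\C^*$ with $\Delta_z=\Delta_\lambda$,
\[
\AV(L)=\bp\cap\overline{B\cdot(\C z+\AV(L'))}.
\]
Moreover, $\AV(L)$ has at least as many irreducible components as $\AV(L')$.
\item[(b)] For every $\lambda$, the Bernstein degree of $L$ is at least that of $L'$.
\item[(c)] In the setting of Theorem~\ref{thm:main}\textup{(a)}, $\overline{\cO}(L)_k$ is the cone at infinity of $G_k\cdot|X|$. If $\Delta_z$ is closed, then $G_k\cdot|X|=G_k\cdot(z+\overline{\cO}(L')_k)$.
\end{enumerate}
\end{thm}

For instance, take $\fg$ of type $E_8$ and $\lambda+\rho=\rho/2$. Then $\Delta_\lambda$ has type $D_8$ and $L'$ is finite-dimensional. The annihilator variety has dimension $128$, and modulo $2$ it is the cone at infinity of the coadjoint orbit of $\rho$. In characteristic zero, $D_8$ is not the stabilizer of any element of $\fg^*$.

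\subsection{About the proofs}
Section~\ref{sec:orb} develops orbital varieties over any algebraically closed field. They are recognized by the equality $\dim G\cdot X=2\dim X$, and this equality survives the three degenerations above. We then show that an orbital cycle is determined by its $T$-equivariant class, also in bad characteristic.

Section~\ref{sec:av} constructs the cycle $X$ in case (ii). We act on the highest weight vector by the $\Z_{(p)}$-algebra generated by $m\fg_\Z$. This algebra is commutative modulo $p$, so the resulting lattice reduces to the coordinate ring of a scheme. The highest weight survives the reduction as the point $z$. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:app} gives two applications.

\subsection{Connections with other work}
For nonintegral $\lambda$, the variety $\AV(L)$ has been determined for Harish-Chandra modules \cite{BXX,BHXZ} and for modules attached to the minimal orbit \cite{BMXX}. For integral $\lambda$ it can be reducible, as shown by Tanisaki \cite{Ta} and, in type $A$, by Williamson \cite{Wi}.

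The use of equivariant classes goes back to Joseph \cite{Jo}, Hotta \cite{Ho} and Borho--Brylinski--MacPherson \cite{BBM}. Their work shows that the character of $L$ determines $\AC(L)$ numerically. Theorem~\ref{thm:main} supplies the geometric operation behind this, and in (c) it does so one component at a time. Asymptotic cones of complex orbits were studied by Borho--Kraft \cite{BK}. In type $A$ our limit is the fusion of orbital varieties used by Bai--Dranowski--Kamnitzer \cite{BDK} to multiply Mirkovi\'c--Vilonen cycles. That case of the theorem is closely related to results on truncated shifted Yangians \cite{Le,KLLPW}.

Coadjoint stabilizers in characteristic $p$ are studied in \cite{KW,ST}, and the Springer correspondence for $\fg_k^*$ in work of Xue such as \cite{Xu}. Lusztig \cite{Lu} relates truncated induction of Weyl group representations to conjugacy classes in bad characteristic. Rescaled enveloping algebras appear in Ardakov--Wadsley \cite{AW}. We know of no earlier use of bad characteristic to describe associated varieties of complex modules through their integral root systems.

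\section{Orbital varieties in arbitrary characteristic}\label{sec:orb}

In this section $G$ is any connected reductive group over $k$, and we drop the subscript $k$. Let $N=\#\Delta^+$. Write $\fg^*_\alpha$ for the $\alpha$-weight space of $\fg^*$, so that $\bp=\bigoplus_{\alpha>0}\fg^*_\alpha$. Fix $z\in\ft^*$. The affine space $z+\bp$ is $B$-stable. Since $G/B$ is complete, $G\cdot X$ is closed whenever $X$ is closed and $B$-stable.

\subsection{A dimension criterion}
The following argument is essentially that of Steinberg \cite{St}.

\begin{lemma}\label{lem:dim}
Let $X\subseteq z+\bp$ be closed, irreducible and $B$-stable. Then $\dim G\cdot X\geq2\dim X$, with equality if and only if $X$ is $z$-orbital.
\end{lemma}

\begin{proof}
Put $A=z+\bp$ and $Z=\{(gB,\xi)\mid\xi\in A\cap gA\}$. The fibre of $Z$ over $wB$ is empty unless $wz=z$. In that case it is $z+\bp\cap w\bp$, of dimension $N-\ell(w)$. Hence the irreducible components $Z_w$ of $Z$ are indexed by these $w$. Each has dimension $N$, and $Z_w$ projects onto $V_z(w)$.

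All fibres of $G\times^BX\to G\cdot X$ have dimension at least $N+\dim X-\dim G\cdot X$. The inverse image of $X$ lies in $Z$, and it has a component dominating $X$ of dimension at least $N+2\dim X-\dim G\cdot X$. This proves the inequality. If equality holds, that component is some $Z_w$, and $X=V_z(w)$.

Conversely, let $X_1=V_z(w)$, $X_2=V_z(w^{-1})$ and $\Omega=G\cdot X_1=G\cdot X_2$. Then $Z_w\subseteq G\times^BX_2$. The fibres of $G\times^BX_2\to\Omega$ have dimension $N+\dim X_2-\dim\Omega$ over a dense open $G$-stable set, and this set meets $X_1$. Thus $N=\dim Z_w\leq\dim X_1+N+\dim X_2-\dim\Omega$. Since $2\dim X_i\leq\dim\Omega$ for $i=1,2$, both of these are equalities.
\end{proof}

\subsection{Slices at $z$}
Let $\Delta'=\Delta_z$ and $\delta=\#(\Delta^+\setminus\Delta')$. Let $U_\alpha$ be the root subgroups and $e_\alpha$ the root vectors. The vector $e_\alpha\cdot z\in\fg_\alpha^*$ takes the value $\pm\IP{z}{\alpha^\vee}$ on $e_{-\alpha}$. It therefore vanishes exactly when $\alpha\in\Delta'$.

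\begin{lemma}[cf.\ \cite{KW}]\label{lem:stab}
The identity component $G'$ of the reduced stabilizer of $z$ is reductive, with maximal torus $T$, roots $\Delta'$ and coroots $\Delta'^\vee$.
\end{lemma}

\begin{proof}
For $u\in U_\alpha$, the difference $u\cdot z-z$ lies in $\fg^*_\alpha$. By $T$-equivariance it is linear in the coordinate of $u$. So $U_\alpha\subset G'$ for $\alpha\in\Delta'$, and $\fg'=\ft\oplus\bigoplus_{\alpha\in\Delta'}\fg_\alpha$. The Lie algebra of the unipotent radical of $G'$ is a sum of root spaces. If it contained $\fg_\alpha$, the centralizer of the torus $(\ker\alpha)^\circ_{\rm red}$ in $G'$ would have a nontrivial unipotent radical. But this centralizer is $\langle T,U_\alpha,U_{-\alpha}\rangle$, which is reductive with coroot $\alpha^\vee$.
\end{proof}

Put $\Sigma=\ft^*\oplus\bigoplus_{\alpha\in\Delta'}\fg^*_\alpha$ and $\Sigma^+=\Sigma\cap\bp$. The restriction $r\colon\fg^*\to\fg'^*$ is $G'$-equivariant. It maps $\Sigma$ and $\Sigma^+$ isomorphically onto $\fg'^*$ and $\bq$. Taking products in a fixed order, consider the action maps
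\[
\psi\colon\prod_{\alpha\in\Delta\setminus\Delta'}U_\alpha\times(z+\Sigma)\to\fg^*,
\qquad
\varphi\colon\prod_{\alpha\in\Delta^+\setminus\Delta'}U_\alpha\times(z+\Sigma^+)\to z+\bp .
\]
Both have bijective differential at $(1,z)$, so they are \'etale there. The map $\varphi$ is a $T$-equivariant map between affine spaces whose weights are positive roots. By the graded Nakayama lemma it is an isomorphism. Consequently every $B$-stable closed subscheme $\cX\subseteq z+\bp$ decomposes:
\begin{equation}\label{eq:prod}
\varphi^{-1}(\cX)=\prod_{\alpha\in\Delta^+\setminus\Delta'}U_\alpha\times\bigl(\cX\cap(z+\Sigma^+)\bigr).
\end{equation}
If $\cX$ is nonempty it contains $z$, because $T$ contracts $z+\bp$ to $z$. By \eqref{eq:prod}, the tangent cone of $\cX$ at $z$ is the inverse image in $\bp$ of the tangent cone of $\cX\cap(z+\Sigma^+)$, viewed in $\bq$.

\subsection{Equivariant classes}\label{ss:class}
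Let $S$ be the complex symmetric algebra of the character lattice of $T$. For a nonempty $T$-stable closed subscheme $\cX\subseteq z+\bp$ of codimension $d$, put
\[
K(\cX)=\ch k[\cX]\cdot\prod_{\alpha>0}(1-e^{-\alpha}).
\]
This is a finite sum of exponentials, which we expand in the completion of $S$. We use the standard properties of multidegrees \cite[\S8.5]{MS}, \cite{BBM}. The expansion starts in degree $d$. Its term of degree $d$ is a nonempty sum of products of positive roots, so it is nonzero. This term depends only on the top-dimensional cycle $X$ of $\cX$, additively in $X$. We call it $\cl(X)$. It is the class of $X$ in the $T$-equivariant Chow group of $z+\bp$.

\subsection{Three degenerations}
Let $X\subseteq z+\bp$ be a closed irreducible $B$-stable subvariety. Let $\widehat X\subseteq\mathbb A^1\times\fg^*$ be the closure of $\{(t,t\xi)\mid t\neq0,\ \xi\in X\}$. We define $C_\infty(X)$ as the cycle of the fibre of $\widehat X$ at $t=0$. We define $C_z(X)$ as the cycle on $\bq$ of the tangent cone of $X\cap(z+\Sigma^+)$ at $z$. These cycles have pure dimension $\dim X$ and $\dim X-\delta$. They are stable under $B$ and $B'$, respectively. The set $G\cdot\widehat X$ is closed, so it equals $\widehat{G\cdot X}$. Therefore
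\begin{equation}\label{eq:sat}
G\cdot|C_\infty(X)|\ \text{ is the cone at infinity of }G\cdot X,\ \text{ of dimension }\dim G\cdot X.
\end{equation}

If $k=\overline{\mathbb F}_p$ and $V$ is a complex orbital variety, let $\mathcal V$ be the closure of $V_\Q$ in $\bp_{\Z_{(p)}}$. We define $V_k$ as the cycle of its geometric special fibre. It is $B$-stable, of pure dimension $\dim V$. All three operations are extended linearly to cycles.

\begin{prop}\label{prop:deg}
Let $X$ be a $z$-orbital cycle and $Y$ a complex orbital cycle. Then $C_\infty(X)$ and $Y_k$ are orbital for $G$, and $C_z(X)$ is orbital for $G'$. Moreover,
\[
\cl(C_\infty(X))=\cl(X)=\cl(C_z(X))\qquad\text{and}\qquad\cl(Y_k)=\cl(Y).
\]
\end{prop}

\begin{proof}
We may assume that $X$ and $Y=V$ are varieties. The coordinate rings of the cone at infinity and of the tangent cone are associated graded rings of $k[X]$. The weight spaces of $k[X]$ are finite-dimensional, so all three rings have the same character. Taking the inverse image under $r$ does not change $K$. The weight spaces of the coordinate ring of $\mathcal V$ are finite free $\Z_{(p)}$-modules, so its two fibres have the same character. This proves the equalities of classes.

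By Lemma~\ref{lem:dim}, it remains to bound the dimensions of the saturations. For $C_\infty(X)$ use \eqref{eq:sat}. For $V_k$, note that $G\times^B\mathcal V$ is irreducible and proper over $\fg^*_{\Z_{(p)}}$. Its image is thus the closure of $G\cdot V$, and
\begin{equation}\label{eq:satp}
G\cdot|V_k|\ \text{ is the reduction of }G_\C\cdot V,\ \text{ of dimension }2\dim V.
\end{equation}

Finally let $\Omega=G\cdot X$. Then $\psi^{-1}(\Omega)$ is a product as in \eqref{eq:prod}. Since $\psi$ is \'etale at $(1,z)$,
\begin{equation}\label{eq:loc}
\dim_z\bigl(\Omega\cap(z+\Sigma)\bigr)=\dim\Omega-2\delta=2(\dim X-\delta),
\end{equation}
and the tangent cone of $\Omega$ at $z$ is $r^{-1}(C)$ for a cone $C\subseteq\fg'^*$ of this dimension. The group $G'$ fixes $z$ and preserves $\Omega$, so it preserves $C$. Also $C\supseteq|C_z(X)|$. Hence $\dim G'\cdot|C_z(X)|\leq2\dim C_z(X)$.
\end{proof}

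\subsection{Independence of the classes}
Over $\C$ the next result is due to Joseph and Hotta \cite{Jo,Ho}. We need it in every characteristic, and give a direct proof.

\begin{prop}\label{prop:indep}
The classes $\cl(V)$ of the distinct orbital varieties $V\subseteq\bp$ are linearly independent.
\end{prop}

\begin{proof}
We use equivariant Chow groups \cite{EG,Br} with complex coefficients, indexed by dimension. Recall that $A^B_*=A^T_*$. Let $\mu\colon\tN=G\times^B\bp\to\fg^*$ be the moment map. Then $Z=\mu^{-1}(\bp)$ is the variety in the proof of Lemma~\ref{lem:dim} for $z=0$. So $A^B_N(Z)$ has the basis $[Z_w]$, $w\in W$. For a simple root $\alpha$, let $s$ be its reflection and $P_\alpha$ its minimal parabolic subgroup. The subspace $\fp_\alpha^\perp$ is a $P_\alpha$-stable hyperplane of $\bp$, and the quotient has weight $\alpha$.

\emph{Step 1: left operators.}
For a $P_\alpha$-scheme $Y$ we have $A^B_j(Y)=A^{P_\alpha}_{j+1}(P_\alpha/B\times Y)$. Pushing forward to $Y$ and pulling back gives the Demazure operator $\partial\colon A_j^B(Y)\to A^B_{j+1}(Y)$. It satisfies $\alpha\,\partial\gamma=s\gamma-\gamma$; see \cite[\S6]{Br}. We also write $\partial f=(sf-f)/\alpha$ for $f\in S$.

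Let $Y$ be a $G$-variety over $\fg^*$, and let $i\colon Y^\alpha\to Y^+$ be the inclusion of the inverse images of $\fp_\alpha^\perp$ and $\bp$. Intersection with the hyperplane gives $i^!\colon A^B_j(Y^+)\to A^B_{j-1}(Y^\alpha)$. Define
\[
\sigma_\alpha=1+i_*\,\partial\,i^!\qquad\text{on }A^B_j(Y^+).
\]
This operator commutes with push-forward along proper $G$-maps over $\fg^*$, and with $G$-equivariant Chern classes. For $Y=\fg^*$ we have $A_*^B(Y^+)=S$ and $\sigma_\alpha f=f+\alpha\,\partial f=sf$. For $Y=\tN$, let $\kappa\colon Z\to\tN$ be the inclusion. Then
\[
\kappa_*\sigma_\alpha\zeta=\kappa_*\zeta+\partial(\alpha\,\kappa_*\zeta)=-s\,\kappa_*\zeta .
\]

\emph{Step 2: right operators.}
For $f\in S$, let $c(f)$ be the corresponding polynomial in the Chern classes of homogeneous line bundles on $G/B$. The divisor $j\colon G\times^B\fp_\alpha^\perp\to\tN$ has class $c(\alpha)$. It is a $\mathbb P^1$-bundle $q$ over $G\times^{P_\alpha}\fp_\alpha^\perp$, compatibly with the maps to $\fg^*$, and $q^*q_*c(f)=c(\partial f)$. For a closed $B$-stable $F\subseteq\fg^*$, define
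\[
\tau_\alpha=1+j_*q^*q_*j^!\qquad\text{on }A_*^B(\mu^{-1}F).
\]
This is compatible with enlarging $F$. The projection formula gives
\begin{equation}\label{eq:right}
\mu_*(c(f)\cap\tau_\alpha\zeta)=\mu_*\bigl(c(f+\alpha\,\partial f)\cap\zeta\bigr)=\mu_*(c(sf)\cap\zeta).
\end{equation}
For $F=\fg^*$, the operator $\tau_\alpha$ is $S$-linear and sends $c(f)$ to $c(sf)$.

\emph{Step 3: the regular bimodule.}
The $S$-module $A_*^T(\tN)$ is generated by the classes $c(f)$. Restriction to the fixed points $yB$ embeds it in the tuples $(\gamma_y)_{y\in W}$ of elements of $S$, with $c(f)_y=yf$. Thus
\[
(s\gamma)_y=s(\gamma_{sy}),\qquad(\tau_\alpha\gamma)_y=\gamma_{ys}.
\]
Let $\varepsilon_y$ be the tuple with entry $\prod_{\beta>0}(-\beta)$ at $y$ and zero elsewhere. Then $-s\varepsilon_y=\varepsilon_{sy}$ and $\tau_\alpha\varepsilon_y=\varepsilon_{ys}$. Since $Z_1$ is the fibre of $\tN$ over the base point, $\kappa_*[Z_1]=\varepsilon_1$. So $\kappa_*A_N^B(Z)$ contains every $\varepsilon_y$. By dimension, $\kappa_*$ maps $A_N^B(Z)$ isomorphically onto their span. The operators $\sigma_\alpha,\tau_\alpha$ therefore make $A^B_N(Z)$ the regular representation
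\begin{equation}\label{eq:reg}
\bigoplus_{E\in\operatorname{Irr}W}E\boxtimes E^*\qquad\text{of }W\times W.
\end{equation}

\emph{Step 4: conclusion.}
The classes are homogeneous, so we may fix the dimension $e=N-d$. Let $\Omega$ be the union of the sets $G\cdot V$ with $V$ orbital and $\dim V\le e$, and let $F=\Omega\cap\bp$. By Lemma~\ref{lem:dim}, $\dim F\leq e$, and the orbital varieties of dimension $e$ form a basis of $M=A^B_e(F)$. The space $I=A^B_N(\mu^{-1}F)$ is a $W\times W$-submodule of $A_N^B(Z)$. Define
\[
\Phi\colon I\to M\otimes(S^d)^*,\qquad\Phi(\zeta)(f)=\mu_*(c(f)\cap\zeta).
\]
If $V=V_0(w)$ has dimension $e$, then $\Phi[Z_w]=[V]\otimes\theta_w$ for a linear form $\theta_w$. This form is nonzero: on the $d$-th power of an ample weight it gives the degree of the generic fibre of $Z_w\to V$. In particular the elements $\Phi(\zeta)(f)$ span $M$. By Step 1, the $\sigma_\alpha$ then define an action of $W$ on $M$. By \eqref{eq:right}, $\Phi$ is $W\times W$-equivariant.

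Let $M_V$ and $\Theta_w$ be the $W$-modules generated by $[V]$ and $\theta_w$. The image of $\Phi$ contains $M_V\boxtimes\Theta_w$, and it is a subquotient of \eqref{eq:reg}. This forces $M_V$ to be irreducible and $\Theta_w\cong M_V^*$. Since \eqref{eq:reg} is multiplicity free, two modules $M_V$ that are isomorphic must be equal. Hence $M$ is a direct sum of pairwise nonisomorphic irreducible modules of the form $M_V$. The map $\cl\colon M\to S$ is push-forward along $F\subseteq\bp$, so it is $W$-equivariant by Step 1. It is nonzero on each $M_V$, and therefore injective.
\end{proof}

Since $\cl(Y_k)=\cl(Y)$, the case $k=\C$ shows that reduction of complex orbital cycles is injective.

\section{Associated varieties and lattices}\label{sec:av}

We return to the notation of the introduction.

\subsection{Characters and associated cycles}
Let $v\in L$ be a highest weight vector, and filter $L$ by the spaces $\cU_j(\fg)v$. Then $\operatorname{gr}L$ is the coordinate ring of a $B$-stable subscheme of $\bp$, with support $\AV(L)$ and cycle $\AC(L)$. The Bernstein degree of $L$ is the degree of this cycle. We use two known results.

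The first is due to Joseph \cite{Jo}; see also \cite{BB}. The variety $\AV(L)$ is a union of orbital varieties of one dimension $e$, and
\begin{equation}\label{eq:ann}
\overline{\cO}(L)=G\cdot\AV(L),\qquad\operatorname{GKdim}\bigl(\cU(\fg)/\Ann L\bigr)=2e.
\end{equation}

The second is a consequence of Soergel's theorem \cite[Thm.~11]{So}; see also \cite[\S13.13]{Hu}. The coefficients of $\ch L$ in terms of Verma characters depend only on the Coxeter group of $\Delta_\lambda$ and on the facet of $\lambda+\rho$ for $\Delta_\lambda$. Put $K(L)=e^{-\lambda}\ch L\cdot\prod_{\alpha>0}(1-e^{-\alpha})$, and define $K(L')$ in the same way for $\fg'$. Then for every $\Delta'$ as in \S\ref{ss:hw},
\begin{equation}\label{eq:KL}
K(L)=K(L'),\qquad\text{and hence}\qquad\cl(\AC(L))=\cl(\AC(L')).
\end{equation}

\subsection{The lattice of a rational highest weight}\label{ss:lattice}
Let $m,p,k,z$ be as in Definition~\ref{def:adapted}(ii), and put $R=\Z_{(p)}$. The module $L$ has a rational form $L_\Q=\cU(\fg_\Q)v$. Let $\mathcal A\subset\cU(\fg_\Q)$ be the $R$-subalgebra generated by $m\fg_R$. It is the enveloping algebra of the Lie algebra $m\fg_R$. We have $[mx,my]=m\cdot m[x,y]$ and $p\mid m$. By the Poincar\'e--Birkhoff--Witt theorem, $mx\mapsto x$ therefore induces a $G_k$-equivariant isomorphism
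\[
\mathcal A\otimes_Rk\cong k[\fg_k^*].
\]
Let $\Lambda=\mathcal Av$. Then $\Lambda\otimes_Rk$ is the coordinate ring of a closed subscheme $\cX\subseteq\fg_k^*$.

\begin{prop}\label{prop:lattice}
The scheme $\cX$ is $B_k$-stable, lies in $z+\bp_k$, and has $K(\cX)=K(L)$. Its top-dimensional cycle $X$ is $z$-orbital, and $\cl(X)=\cl(\AC(L))$.
\end{prop}

\begin{proof}
As $v$ is an eigenvector for $\fb$, its annihilator in $\cU(\fg_\Q)$ is stable under $\operatorname{ad}\fb$, and hence under $B_\Q$. Let $\fa$ be the intersection of this annihilator with $\mathcal A$. It is $B_R$-stable, because $B_R$ is flat over $R$. Since $\Lambda=\mathcal A/\fa$, the scheme $\cX$ is $B_k$-stable. The ideal $\fa$ contains $me_\alpha$ for $\alpha>0$, and $mh-\IP{m\lambda}{h}$ for $h\in\ft_R$. So $\cX\subseteq z+\bp_k$.

The same relations show that $\Lambda$ is spanned by the ordered monomials in the $me_{-\alpha}$, $\alpha>0$, applied to $v$. Each weight space of $\Lambda$ is thus a lattice in the corresponding weight space of $L_\Q$. This gives $K(\cX)=K(L)$. By \S\ref{ss:class}, $\dim\cX=e$ and $\cl(X)=\cl(\AC(L))$.

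Let $J=\Ann L_\Q$. The ideal $J\cap\mathcal A$ is $G_R$-stable and lies in $\fa$. It defines a $G_k$-stable closed subscheme $\mathcal Y\supseteq\cX$ of $\fg_k^*$. Consider the image in $\cU(\fg_\Q)/J$ of the $R$-span of the products of at most $j$ elements of $m\fg_R$. It is a free $R$-module, of rank $O(j^{2e})$ by \eqref{eq:ann}. After tensoring with $k$, it maps onto the space of functions on $\mathcal Y$ given by polynomials of degree at most $j$. Hence $\dim\mathcal Y\leq2e$. So each component of $X$ has a saturation of dimension at most $2e$, and is $z$-orbital by Lemma~\ref{lem:dim}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cons}}\label{sec:proof}

\subsection{Part (b) of Theorem \ref{thm:main}}
Suppose that $C_z(X)=\AC(L')_k$. By Proposition~\ref{prop:deg} and \eqref{eq:KL},
\[
\cl(C_\infty(X))=\cl(C_z(X))=\cl(\AC(L'))=\cl(\AC(L))=\cl(\AC(L)_k).
\]
Both $C_\infty(X)$ and $\AC(L)_k$ are orbital cycles. They are equal by Proposition~\ref{prop:indep}.

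\subsection{Closed subsystems}
We prove (c), working over $k$. Let $\alpha\in\Delta'$ and $\beta\in\Delta'\cup\{0\}$. Root strings are unbroken and $\Delta'$ is closed, so every weight of $\fg^*$ of the form $\beta+i\alpha$ lies in $\Delta'\cup\{0\}$. Thus $\Sigma$ is $G'$-stable, and $r$ identifies it with $\fg'^*$ as a $G'$-module.

We have $B=\bigl(\prod_{\alpha\in\Delta^+\setminus\Delta'}U_\alpha\bigr)B'$. By \eqref{eq:prod}, the map $V'\mapsto X=B\cdot(z+V')$ is a bijection from the closed irreducible $B'$-stable subvarieties of $\bq$ to the closed irreducible $B$-stable subvarieties of $z+\bp$. It satisfies $\dim X=\dim V'+\delta$, and $X\cap(z+\Sigma^+)=z+V'$ as schemes.

If $V'$ is orbital, then $G\cdot X=G\cdot(z+G'\cdot V')$ has dimension at most
\[
\dim G/G'+\dim G'\cdot V'=2\delta+2\dim V'=2\dim X.
\]
So $X$ is $z$-orbital. Conversely, suppose that $X$ is $z$-orbital. The set $z+G'\cdot V'$ is irreducible, contains $z$, and lies in $G\cdot X\cap(z+\Sigma)$. By \eqref{eq:loc} its dimension is at most $2\dim V'$, so $V'$ is orbital.

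An orbital variety $V'$ is a cone. Hence $C_z(X)=V'$ and $tX=B\cdot(tz+V')$ for $t\neq0$. The formula in (c) now follows from (b).

\subsection{Existence}
In case (i) the subsystem $\Delta_z$ is closed, and $X=\sum_i m_i\,B\cdot(z+V_i')$ proves (a). In case (ii) take the cycle $X$ of Proposition~\ref{prop:lattice}. Then $C_z(X)$ and $\AC(L')_k$ are orbital cycles for $G'_k$. They have the same class, by Proposition~\ref{prop:deg} and \eqref{eq:KL}. Proposition~\ref{prop:indep}, applied to $G'_k$, shows that they are equal.

\subsection{Reduction to the integral case}\label{ss:steps}
We prove (d). After each step we replace $G'$ by the simply connected cover of its derived group. This does not affect $\bq$, which is a cotangent space of the flag scheme, or the cycles on it.

If $\Delta_1=\Delta\cap\Q\Delta_\lambda$ is smaller than $\Delta$, first use case (i) with $\Delta_z=\Delta_1$. Now $\Delta_\lambda$ has full rank in $\Delta_1$. On each simple factor of $\Delta_1$, the weight $\lambda$ is therefore conjugate under the affine Weyl group to a vertex of the fundamental alcove. Its order modulo the weight lattice is then $1$ or a coefficient of the highest coroot. This order is $1$ in type $A$, and at most one factor of $\Delta_1$ has another type. So $m\leq6$, and the primes dividing $m$ are bad for $\fg$.

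If $m>1$, use case (ii). The weight $(m/p)\lambda$ is integral on $\Delta_z^\vee$, so the new value of $m$ divides $m/p$. After at most two such steps we reach $m=1$. This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:cons}}
(a) Let $V'_1,\dots,V'_n$ be the components of $\AV(L')$, and put $Y_i=C_\infty(B\cdot(z+V_i'))$. By definition, $|Y_i|=\bp\cap\overline{B\cdot(\C z+V_i')}$. The cycles $Y_i$ are effective, so Theorem~\ref{thm:main}(c) gives $\AV(L)=\bigcup_i|Y_i|$. Their classes $\cl(Y_i)=\cl(V_i')$ are linearly independent. Each $Y_i$ is a combination of components of $\AV(L)$, so there are at least $n$ components.

(b) Reduction modulo $p$ preserves the degree of a cone. For an effective $X$ as in Theorem~\ref{thm:main}(a), the degree of $C_\infty(X)$ is the degree of the projective closure of $X$. The degree of $C_z(X)$ is the multiplicity of $X$ at $z$. The multiplicity of a projective variety at a point is at most its degree. So the Bernstein degree does not increase in any step of \S\ref{ss:steps}.

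(c) By \eqref{eq:ann} and \eqref{eq:satp}, $\overline{\cO}(L)_k=G_k\cdot|\AC(L)_k|$. The first claim follows from Theorem~\ref{thm:main}(b) and \eqref{eq:sat}. Likewise $\overline{\cO}(L')_k=G_k'\cdot|\AC(L')_k|$, and the second claim follows from Theorem~\ref{thm:main}(c).\hfill$\Box$

\section{Two applications}\label{sec:app}

\subsection{Half-integral Harish-Chandra modules for $\mathfrak{sp}(2n,\mathbb R)$}
Let $n\geq2$, and let $L$ be a highest weight Harish-Chandra module with $\lambda\in(\frac12+\Z)^n$. Then $\Delta_\lambda$ has type $D_n$ and is not closed. By the simply laced case of \cite{BHXZ}, $\AV(L')$ is the variety of alternating $n\times n$ matrices of rank at most $2j$, where $j$ is the width of the diagram of $\lambda$. It is shown there, by comparing dimensions, that $\AV(L)$ consists of the symmetric matrices of rank at most $\min(2j+1,n)$. Theorem~\ref{thm:main} explains this rule.

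Here $p=2$. Identify $\fg_k^*$ with the quadratic forms in $x_1,\dots,x_n,y_1,\dots,y_n$, where $x_i$ has weight $\varepsilon_i$ and $y_i$ has weight $-\varepsilon_i$. Then $z=\sum x_iy_i$, and $G_k'$ is its special orthogonal group. The map $r$ kills the squares; it sends a quadratic form to its polar form, which is alternating. Let $Q$ be the variety of quadratic forms in $x_1,\dots,x_n$ whose polar form has rank at most $2j$. It is irreducible of dimension $n+j(2n-2j-1)$.

Let $V$ be the complex orbital variety of quadratic forms in $x_1,\dots,x_n$ of rank at most $\min(2j+1,n)$. It has the same dimension as $Q$. An alternating form in $2j+1$ variables has rank at most $2j$, so $|V_k|=Q$. In particular $Q$ is orbital.

The variety $z+Q$ is $B_k$-stable. Indeed, $GL_n$ fixes $z$, and a substitution $y\mapsto y+ux$ with $u$ symmetric changes $z$ by $\sum u_{ii}x_i^2$. The cone at infinity of $z+Q$ is $Q$, so $z+Q$ is $z$-orbital by \eqref{eq:sat} and Lemma~\ref{lem:dim}. Also $C_z(z+Q)$ is the variety of alternating matrices of rank at most $2j$. By Theorem~\ref{thm:main}(b), $\AC(L)_k$ is a multiple of $Q$. Reduction is injective, so $\AV(L)=V$.

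\begin{rem}
For $j=0$, the annihilator variety is the closure of the minimal orbit and has dimension $2n$. Every non-nilpotent coadjoint orbit of $Sp(2n,\C)$ has larger dimension. So no cycle $X$ as in Theorem~\ref{thm:cons}(c), with $z\ne0$, exists over $\C$. In this sense positive characteristic cannot be avoided.
\end{rem}

\subsection{Monomial bases}
The lattice of \S\ref{ss:lattice} also gives information about the complex module $L$ itself.

\begin{prop}
Let $z$ be as in Definition~\ref{def:adapted}\textup{(ii)}, and let $\beta_1,\dots,\beta_\delta$ be the roots in $\Delta^+\setminus\Delta_z$. There is a set $\mathcal M$ of ordered monomials in the $e_{-\gamma}$, $\gamma\in\Delta^+\cap\Delta_z$, with character $e^{-\lambda'}\ch L'$, such that the vectors
\[
e_{-\beta_1}^{a_1}\cdots e_{-\beta_\delta}^{a_\delta}\,u\,v,\qquad a_i\geq0,\quad u\in\mathcal M,
\]
form a basis of $L$.
\end{prop}

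\begin{proof}
The subscheme $\cX\cap(z+\Sigma^+)$ is cut out of $\cX$ by the functions $e_{-\beta_i}$. By \eqref{eq:prod}, \eqref{eq:KL} and Proposition~\ref{prop:lattice}, its coordinate ring has character $e^{-\lambda'}\ch L'$. Let $\mathcal M$ be a monomial basis of this ring. By the graded Nakayama lemma, the monomials $e_{-\beta_1}^{a_1}\cdots e_{-\beta_\delta}^{a_\delta}u$ span $k[\cX]$. Comparing characters shows that they form a basis of it. Up to powers of $m$, the vectors in the statement lift this basis to $\Lambda$. The lifts form an $R$-basis of $\Lambda$, and hence a basis of $L$.
\end{proof}

\end{document}
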